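\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,bbm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbbm{1}}

\begin{document}

\title[Side lengths of corners: a short proof]{A short proof of the density theorem for side lengths of corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durcik, Kova\v{c}, and Rimani\'{c} proved that, for $1<p<\infty$, $p\neq2$, and $d\geq d_p$, every measurable subset of $\R^d\times\R^d$ of positive upper Banach density contains corners $(x,y)$, $(x+s,y)$, $(x,y+s)$ of all sufficiently large side lengths $\|s\|_{\ell^p}$. We give a short proof, which also shows that $d_p=5$ works for every such $p$. One elementary inequality, obtained from the Cauchy--Schwarz inequality and Plancherel's theorem, takes the place of both the multilinear singular integrals and the Gowers norm estimates. A final section extends the result to generalized corners and longer progressions.
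\end{abstract}

\maketitle

\section{Introduction}

The size of a measurable set $A\subseteq\R^d$ will be measured by its \emph{upper Banach density}
\[
\overline{\delta}_d(A):=\limsup_{N\to\infty}\,\sup_{z\in\R^d}N^{-d}\big|A\cap(z+[0,N]^d)\big|.
\]
For $d\geq2$, a set with $\overline{\delta}_d(A)>0$ realizes all large Euclidean distances, by a theorem of Bourgain \cite{Bou86}, Falconer and Marstrand \cite{FM86}, and Furstenberg, Katznelson, and Weiss \cite{FKW90}. Bourgain also found that such a set need not contain progressions $x$, $x+s$, $x+2s$ with all large values of $\|s\|_{\ell^2}$. Cook, Magyar, and Pramanik \cite{CMP17} showed that, in high dimensions, the obstruction disappears for the norms
\[
\|s\|_{\ell^p}:=\big(|s_1|^p+\cdots+|s_d|^p\big)^{1/p},\qquad 1<p<\infty,\quad p\neq2.
\]
Durcik, Kova\v{c}, and Rimani\'{c} \cite{DKR18} then passed from progressions to \emph{corners}, that is, triples $(x,y)$, $(x+s,y)$, $(x,y+s)$ with a nonzero \emph{side} $s$. Our purpose is to give a simple proof of their theorem, in the following form.

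\begin{theorem}\label{thm:main}
Let $p\in(1,2)\cup(2,\infty)$ and $d\geq5$, and let $A\subseteq\R^d\times\R^d$ be measurable with $\overline{\delta}_{2d}(A)>0$. Then there is $\lambda_0>0$ such that for each real $\lambda\geq\lambda_0$ some $x,y,s\in\R^d$ satisfy
\[
(x,y),\ (x+s,y),\ (x,y+s)\in A\qquad\text{and}\qquad\|s\|_{\ell^p}=\lambda.
\]
\end{theorem}

In \cite{DKR18} this is proved for $d\geq d_p$. The threshold $d_p$ is inherited from \cite{CMP17}, where the condition is $d>8\max\{p+1,2p-1\}$ and where it is asked whether the dependence on $p$ is necessary. Theorem~\ref{thm:main} shows that it is not. We do not treat $d=2,3,4$.

The proof in \cite{DKR18} combines the discrete corners theorem of Ajtai and Szemer\'{e}di \cite{AS74} with two analytical results. One is an estimate from \cite{CMP17} involving the $\ell^p$-sphere and the Gowers $\textup{U}^3$-norm. The other, which is the main work of that paper, is an $\textup{L}^4$ bound for an entangled quadrilinear singular integral. The later generalization by Durcik and Kova\v{c} \cite{DK21} has the same structure and invokes the singular Brascamp--Lieb inequalities of Durcik and Thiele \cite{DT20}. We keep the discrete corners theorem, but dispense with both analytical results. Beyond basic real and Fourier analysis, the only other fact used in the proof of Theorem~\ref{thm:main} is van der Corput's second derivative test.

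Let us state the estimates that we use instead. Write $\e(t):=e^{2\pi it}$ and, for a continuous compactly supported $K\colon\R^d\to\mathbb{C}$, a real $\lambda\neq0$, and $h\in\R^d$,
\[
\widehat{K}(\xi):=\int_{\R^d}K(s)\e(-s\cdot\xi)\,ds,\qquad
K_\lambda(s):=|\lambda|^{-d}K(s/\lambda),\qquad
\Delta_hK(s):=K(s)\overline{K(s+h)}.
\]
Everything will be controlled by the single quantity
\[
\U(K):=\int_{\R^d}\,\sup_{\xi\in\R^d}\big|\widehat{\Delta_hK}(\xi)\big|\,dh.
\]
For a measurable set $B\subseteq\R^{2d}$ with $|B|\leq1$, the corners in $B$ with side $s$ are counted by
\[
P_B(s):=\int_{(\R^d)^2}\one_B(x,y)\one_B(x+s,y)\one_B(x,y+s)\,dx\,dy.
\]
The function $P_B$ takes values in $[0,1]$. It is continuous because translations are continuous in $\textup{L}^1$. We write $X\lesssim_Q Y$ if $X\leq CY$ with a constant $C$ depending only on the parameters $Q$ and on $d$.

\begin{theorem}\label{thm:analytic}
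The following hold in every dimension $d$.
\begin{itemize}
\item[(a)] For all $B$ and $K$ as above and all $\lambda>0$,
\[
\Big|\int_{\R^d}P_B(\lambda s)K(s)\,ds\Big|^2\leq\U(K).
\]
\item[(b)] Let $p\in(1,2)\cup(2,\infty)$, let $\varphi\colon\R\to\R$ be smooth with compact support in $(0,1)$, and put $E^t(s):=\varphi(s_1)\cdots\varphi(s_d)\,\e(t\|s\|_{\ell^p}^p)$ for $t\in\R$. Then
\[
\U(E^t)\lesssim_{p,\varphi}(1+|t|)^{-d/2}.
\]
\item[(c)] Let $g\colon\R^d\to\R$ be smooth and compactly supported, with $\int g=0$. If $\mu_1,\ldots,\mu_J$ are positive and $\mu_{j+1}\geq2\mu_j$ for $1\leq j<J$, then
\[
\U(g_{\mu_1}+\cdots+g_{\mu_J})\lesssim_g J.
\]
\end{itemize}
\end{theorem}

Parts (a) and (b) will show that a set with no corners of side length $\lambda$ has few corners of side length close to $\lambda$. Parts (a) and (c), together with the discrete theorem, will show that a dense set cannot behave like this at many lacunary scales.

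Several ideas are borrowed. The contradiction over lacunary scales goes back to Bourgain \cite{Bou86}. Writing the thickened sphere as a superposition of tensor products such as $E^t$, and comparing it with another kernel of the same mass, are ideas of \cite{CMP17}. The Cauchy--Schwarz step in (a) is the usual first step towards a Gowers norm bound, as in \cite{CMP17,DK21}, and the averaging in Proposition~\ref{prop:lower} is that of Varnavides \cite{Var59}, also used in \cite{DKR18}.

The main simplification is part (c). It is remarked in \cite[Section~3]{DKR18} that any bound $o(J)$ over $J$ arbitrary lacunary scales would suffice and might be easier to prove. Parts (a) and (c) give $O(J^{1/2})$. Bounds of this strength are known through singular integral methods \cite{DKR18,DKST19,DKT19,DK22}, and a recent preprint \cite{OAI26} announces boundedness of the closely related triangular Hilbert transform. Our point is that the square root bound takes only a few lines: in a product of two kernels, the one at the larger scale is nearly constant, and what remains is an ordinary Fourier multiplier.

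Theorem~\ref{thm:analytic} is proved in Section~\ref{sec:analytic} and Theorem~\ref{thm:main} in Section~\ref{sec:comb}. Section~\ref{sec:general}, on which neither proof depends, deals with patterns of more than three points.

\section{The analytical part: Proof of Theorem~\ref{thm:analytic}}\label{sec:analytic}

\begin{proof}[Proof of part (a)]
Put $f:=\one_B$ and
\[
F_h(x,y):=f(x,y)f(x+\lambda h,y),\qquad G_h(x,y):=f(x,y)f(x,y+\lambda h).
\]
All three functions have $\textup{L}^2$-norm at most $1$. We remove the factor $f(x,y)$ by the Cauchy--Schwarz inequality and expand the square, calling the two side variables $s$ and $s+h$:
\begin{align*}
\Big|\int P_B(\lambda s)K(s)\,ds\Big|^2
&\leq\iint\Big|\int f(x+\lambda s,y)f(x,y+\lambda s)K(s)\,ds\Big|^2dx\,dy\\
&=\int\Big(\iiint F_h(x+\lambda s,y)\,G_h(x,y+\lambda s)\,\Delta_hK(s)\,dx\,dy\,ds\Big)dh.
\end{align*}
By Plancherel's theorem in $(x,y)$, the expression in parentheses equals
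\[
\iint\widehat{F_h}(\xi,\eta)\,\overline{\widehat{G_h}(\xi,\eta)}\;\widehat{\Delta_hK}(\lambda\eta-\lambda\xi)\,d\xi\,d\eta.
\]
Its absolute value is at most $\|F_h\|_{\textup{L}^2}\|G_h\|_{\textup{L}^2}\sup|\widehat{\Delta_hK}|\leq\sup|\widehat{\Delta_hK}|$. Now integrate in $h$.
\end{proof}

For the next part we recall van der Corput's test \cite[Chapter~VIII, \S1.2]{Ste93}. If $\phi$ and $\rho$ are smooth real functions on a compact interval $I$ and $|\phi''|\geq\kappa>0$ on $I$, then
\begin{equation}\label{eq:vdc}
\Big|\int_I\rho(u)\e(\phi(u))\,du\Big|\leq C\kappa^{-1/2}\Big(\sup_I|\rho|+\int_I|\rho'|\Big)
\end{equation}
with an absolute constant $C$.

\begin{proof}[Proof of part (b)]
Let $[a,b]\subset(0,1)$ contain the support of $\varphi$. Since $E^t$ is a tensor product,
\[
\U(E^t)=\Big(\int_{-1}^1\sup_{\xi\in\R}\Big|\int_{I_h}\varphi(u)\varphi(u+h)\,\e\big(tu^p-t(u+h)^p-\xi u\big)\,du\Big|\,dh\Big)^d,
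\]
where $I_h$ is the interval of those $u$ for which $u,u+h\in[a,b]$. By the mean value theorem, the second derivative of the phase at $u\in I_h$ is
\[
tp(p-1)\big(u^{p-2}-(u+h)^{p-2}\big)=-th\,p(p-1)(p-2)\,v^{p-3}
\]
for some $v\in[a,b]$. As $p\neq1,2$, its absolute value is $\gtrsim_{p,\varphi}|th|$. By \eqref{eq:vdc} and the trivial estimate, the integral over $I_h$ is $\lesssim_{p,\varphi}\min\{1,|th|^{-1/2}\}$ in absolute value, uniformly in $\xi$. The integral of this minimum over $h\in[-1,1]$ is $\lesssim(1+|t|)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of part (c)]
Let $K^j:=g_{\mu_1}+\cdots+g_{\mu_j}$ and $K^0:=0$, and write $\|\cdot\|$ for the Euclidean norm. The function $\widehat g$ is Schwartz and vanishes at $0$, so $|\widehat{g}(\xi)|\lesssim_g\min\{\|\xi\|,\|\xi\|^{-1}\}$. Summing geometric series, we see that both $L=K^j$ and $L=K^{j-1}$ satisfy
\begin{equation}\label{eq:partial}
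|\widehat{L}(\xi)|\leq\sum_{i\leq j}|\widehat g(\mu_i\xi)|\lesssim_g1,\qquad
\int\|s\|\,|L(s)|\,ds\lesssim_g\sum_{i\leq j}\mu_i\leq2\mu_j.
\end{equation}
Grouping the terms of $\Delta_hK^J$ by the larger of their two scales gives
\[
\Delta_hK^J(s)=\sum_{j=1}^J K^j(s)\,g_{\mu_j}(s+h)+\sum_{j=1}^J K^{j-1}(s+h)\,g_{\mu_j}(s).
\]
In the new variables $s'=s+h$, $h'=-h$, the terms of the second sum have the same form as those of the first, and a translation in $s$ does not affect the modulus of the Fourier transform. It is therefore enough to prove, for each $j$ and $L\in\{K^{j-1},K^j\}$, that
\begin{equation}\label{eq:onescale}
\int\sup_\xi\Big|\int L(s)\,g_{\mu_j}(s+h)\,\e(-s\cdot\xi)\,ds\Big|\,dh\lesssim_g1.
\end{equation}
Replacing $g_{\mu_j}(s+h)$ by $g_{\mu_j}(h)$, we bound the supremum by
\[
|g_{\mu_j}(h)|\,\sup|\widehat L|+\int|L(s)|\,\big|g_{\mu_j}(s+h)-g_{\mu_j}(h)\big|\,ds.
\]
The integral of this expression in $h$ is at most
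\[
\|g\|_{\textup{L}^1}\sup|\widehat L|+\mu_j^{-1}\|\nabla g\|_{\textup{L}^1}\int\|s\|\,|L(s)|\,ds,
\]
so \eqref{eq:onescale} follows from \eqref{eq:partial}.
\end{proof}

\section{The combinatorial part: Proof of Theorem~\ref{thm:main}}\label{sec:comb}

The theorem of Ajtai and Szemer\'{e}di \cite{AS74} provides, for each $\beta>0$, a positive integer $n$ such that every subset of $\{1,\ldots,n\}^2$ with at least $\beta n^2$ elements contains points $(i,j)$, $(i+m,j)$, $(i,j+m)$ with $m\neq0$. It yields a lower bound along the multiples of each individual side $s$.

\begin{proposition}\label{prop:lower}
For each $0<\delta\leq1$ there are a positive integer $n$ and a number $c>0$, depending only on $d$ and $\delta$, such that
\[
\frac1{2n}\sum_{0<|m|\leq n}P_B(ms)\geq c
\]
for all measurable $B\subseteq[0,1]^{2d}$ with $|B|\geq\delta$ and all $s\in[0,1/n]^d$.
\end{proposition}

\begin{proof}
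Let $Q:=[-1,1]^{2d}$ and take the integer $n$ corresponding to $\beta:=\delta/(2|Q|)$. For $(x,y)\in Q$ define
\[
S(x,y):=\big\{(i,j)\in\{1,\ldots,n\}^2:(x+is,y+js)\in B\big\}.
\]
Each translate $B-(is,js)$ lies in $Q$, so $\int_Q\#S=n^2|B|\geq\delta n^2$. The points where $\#S<\beta n^2$ contribute at most $\delta n^2/2$ to this integral. Since $\#S\leq n^2$, the remaining points form a set of measure at least $\delta/2$, and at each of them $S(x,y)$ contains a corner. On the other hand, a given corner $(i,j)$, $(i+m,j)$, $(i,j+m)$ lies in $S(x,y)$ for a set of $(x,y)$ of measure $P_B(ms)$. Hence $n^2\sum_{0<|m|\leq n}P_B(ms)\geq\delta/2$, and we can take $c=\delta/(4n^3)$.
\end{proof}

Next we thicken a piece of the unit sphere. Write $\Phi(s):=\|s\|_{\ell^p}^p$. Fix a function $\varphi\geq0$ as in Theorem~\ref{thm:analytic}(b) with $\varphi(d^{-1/p})>0$, and put $\chi(s):=\varphi(s_1)\cdots\varphi(s_d)$. Let $\sigma$ be the measure on $\{\Phi=1\}$ with density $\chi/\|\nabla\Phi\|$ with respect to surface measure. It is nonzero, so after multiplying $\varphi$ by a constant we may assume that it is a probability measure. Fix also a smooth compactly supported $\psi\colon\R\to[0,\infty)$ with integral $1$, and for $\varepsilon>0$ define
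\begin{equation}\label{eq:shell}
w^\varepsilon(s):=\chi(s)\,\frac1\varepsilon\,\psi\Big(\frac{\Phi(s)-1}{\varepsilon}\Big)
=\int_\R\widehat\psi(\varepsilon t)\,\e(-t)\,E^t(s)\,dt.
\end{equation}
The second equality is Fourier inversion. The function $w^\varepsilon$ is smooth, nonnegative, and compactly supported in $(0,1)^d$. For every continuous $F$ we have
\begin{equation}\label{eq:weak}
\lim_{\varepsilon\to0^+}\int F(s)\,w^\varepsilon(s)\,ds=\int F\,d\sigma.
\end{equation}
Indeed, using $r=\Phi(s)$ as a coordinate in place of $s_1$ turns the integral on the left into $\int\psi_\varepsilon(r-1)H(r)\,dr$. Here $H(r)$ is the surface integral of $F\chi/\|\nabla\Phi\|$ over $\{\Phi=r\}$, which is continuous in $r$.

\begin{proposition}\label{prop:uniform}
Let $p\in(1,2)\cup(2,\infty)$ and $d\geq5$. The convergence in \eqref{eq:weak} is uniform over all functions $F(s)=P_B(\lambda s)$ with $|B|\leq1$ and $\lambda>0$.
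\end{proposition}

\begin{proof}
Put $I(t):=\e(-t)\int F(s)E^t(s)\,ds$. By \eqref{eq:shell},
\[
\int F(s)\,w^\varepsilon(s)\,ds=\int_\R\widehat\psi(\varepsilon t)I(t)\,dt.
\]
Parts (a) and (b) of Theorem~\ref{thm:analytic} give $|I(t)|\lesssim_{p,\varphi}(1+|t|)^{-d/4}$, which is integrable because $d\geq5$. Since $|\widehat\psi|\leq\widehat\psi(0)=1$, letting $\varepsilon\to0^+$ shows that $\int F\,d\sigma=\int_\R I(t)\,dt$. Consequently,
\[
\Big|\int F(s)\,w^\varepsilon(s)\,ds-\int F\,d\sigma\Big|
\lesssim_{p,\varphi}\int_\R\big|\widehat\psi(\varepsilon t)-1\big|\,(1+|t|)^{-d/4}\,dt.
\]
The right-hand side does not involve $F$, and it tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\delta<\overline\delta_{2d}(A)$ and take $n$ and $c$ from Proposition~\ref{prop:lower}. By \eqref{eq:weak} with $F=1$ and by Proposition~\ref{prop:uniform}, we can fix $\varepsilon$ so small that $w:=w^\varepsilon$ satisfies
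\begin{equation}\label{eq:choice}
\int w\geq\frac12\qquad\text{and}\qquad
\int P_B(\lambda s)\,w(s)\,ds\leq\int P_B(\lambda s)\,d\sigma(s)+\frac c4
\end{equation}
whenever $|B|\leq1$ and $\lambda>0$. Each dilate $w_m$ has the same integral as $w$, so
\[
g:=\frac1{2n}\sum_{0<|m|\leq n}(w_m-w)
\]
is a smooth compactly supported function with integral $0$.

Suppose that the side lengths of corners in $A$ omit arbitrarily large values. Then they omit a sequence of positive numbers $\lambda_1,\lambda_2,\ldots$ with $\lambda_{j+1}\geq2\lambda_j$. Given a positive integer $J$, choose $N\geq n\lambda_J$ and $z\in\R^{2d}$ such that
\[
B:=N^{-1}(A-z)\cap[0,1]^{2d}
\]
has measure at least $\delta$. For $1\leq j\leq J$ put $\mu_j:=\lambda_j/N\leq1/n$. The set $B$ has no corners of side length $\mu_j$, so $\int P_B(\mu_js)\,d\sigma(s)=0$. Proposition~\ref{prop:lower} and \eqref{eq:choice} now give
\[
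\int P_B\,g_{\mu_j}
=\int\Big(\frac1{2n}\sum_{0<|m|\leq n}P_B(m\mu_js)\Big)w(s)\,ds-\int P_B(\mu_js)\,w(s)\,ds
\geq\frac c2-\frac c4=\frac c4.
\]
Summing in $j$ and using parts (a) and (c) of Theorem~\ref{thm:analytic}, we obtain
\[
\frac{cJ}4\leq\int P_B\,(g_{\mu_1}+\cdots+g_{\mu_J})
\leq\U(g_{\mu_1}+\cdots+g_{\mu_J})^{1/2}\lesssim_g J^{1/2}.
\]
Both $c$ and $g$ were fixed before $J$, so this is false for large $J$.
\end{proof}

\section{Remarks on generalized corners}\label{sec:general}

The proof of Theorem~\ref{thm:main} is complete. We close by noting that Proposition~\ref{prop:uniform} extends to larger patterns. We have no counterpart of Theorem~\ref{thm:analytic}(c) for them, but none is needed if one is willing to quote a much deeper combinatorial result.

Let $k\geq3$ and $V:=(\R^d)^{k-1}$. Let $T_1,\ldots,T_{k-1}\colon\R^d\to V$ be the inclusions of the factors and let $T_0:=0$. A \emph{$k$-element corner} with side $s$ consists of the points $x+T_is$, $0\leq i\leq k-1$, for some $x\in V$.

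\begin{theorem}\label{thm:general}
Let $k\geq3$, $p\in[1,\infty)\setminus\{1,\ldots,k-1\}$, and $d>2^{k-1}$. Every measurable $A\subseteq V$ of positive upper Banach density contains $k$-element corners of all sufficiently large side lengths $\|s\|_{\ell^p}$.
\end{theorem}

As observed in \cite[Section~4]{DKR18}, the excluded values of $p$ admit counterexamples, and taking preimages under $x\mapsto x_1+2x_2+\cdots+(k-1)x_{k-1}$ preserves positive upper Banach density. This map sends corners to progressions, so the theorem also holds for $k$-term progressions in $\R^d$. That answers the question raised in \cite[Section~4]{DKR18} and \cite[Problem~4]{DK22}, which is listed as open for $k\geq4$ in \cite{KS26}.

We use the density Hales--Jewett theorem of Furstenberg and Katznelson \cite{FK91}: for each $\beta>0$ there is a positive integer $r$ such that every set of at least $\beta k^r$ words in $\{0,\ldots,k-1\}^r$ contains a \emph{line}. A line consists of $k$ words that agree outside some nonempty $\alpha\subseteq\{1,\ldots,r\}$ and are identically equal on $\alpha$ to $0,\ldots,k-1$, respectively. Its consequence \eqref{eq:ip} below is a standard finitary form of their IP recurrence theorem \cite{FK85}.

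\begin{proof}[Proof of Theorem~\ref{thm:general}]
Define $E^t$, $\sigma$, and $w^\varepsilon$ as before. Let $\mathcal{P}_m$ be the class of functions
\[
F(s)=\int_V\prod_{i=0}^m\one_{B_i}(x+L_is)\,dx,
\]
where $|B_i|\leq1$ and the maps $L_i\colon\R^d\to V$ are linear. These functions are continuous with values in $[0,1]$, and the class is invariant under translations and dilations of $s$. Put $\Lambda_m(K):=\sup_{F\in\mathcal{P}_m}|\int FK|$. Shifting $x$, we may always assume $L_0=0$. The two steps in the proof of Theorem~\ref{thm:analytic}(a) then give
\[
\Lambda_m(K)^2\leq\int\Lambda_{m-1}(\Delta_hK)\,dh\quad(m\geq2),\qquad\Lambda_1(K)\leq\sup|\widehat K|,
\]
the sets arising in the first inequality being $B_i\cap(B_i-L_ih)$, $1\leq i\leq m$. Iterating, with the Cauchy--Schwarz inequality in the variables $h_i\in[-1,1]^d$, we get
\[
\Lambda_{k-1}(E^t)^{2^{k-2}}\lesssim_k\int\sup\big|(\Delta_{h_1}\cdots\Delta_{h_{k-2}}E^t)^{\wedge}\big|\,dh_1\cdots dh_{k-2}.
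\]
The right-hand side is again the $d$-th power of its one-dimensional version. There, by the mean value theorem, the second derivative of the phase is
\[
\pm\,t\,h_1\cdots h_{k-2}\;p(p-1)\cdots(p-k+1)\,v^{p-k}
\]
for some $v\in[a,b]$. Since $|h_1\cdots h_{k-2}|^{-1/2}$ is locally integrable, \eqref{eq:vdc} yields $\Lambda_{k-1}(E^t)\lesssim_{k,p,\varphi}(1+|t|)^{-d/2^{k-1}}$, which is integrable in $t$. As in Proposition~\ref{prop:uniform}, it follows that \eqref{eq:weak} holds uniformly over $F\in\mathcal{P}_{k-1}$. For fixed $\varepsilon$, translates of $w^\varepsilon$ vary continuously in $\textup{L}^1$. Hence for each $\eta>0$ there is $\tau>0$ such that
\begin{equation}\label{eq:shift}
\Big|\int\big(F(s+u)-F(s)\big)\,d\sigma(s)\Big|\leq\eta\qquad\text{for all }F\in\mathcal{P}_{k-1}\text{ and }\|u\|_{\ell^p}\leq\tau.
\end{equation}

Fix $0<\delta<\overline{\delta}_{(k-1)d}(A)$, let $Q:=[-2,2]^{(k-1)d}$, and take the integer $r$ corresponding to $\beta:=\delta/(2|Q|)$. Suppose that $B\subseteq[0,1]^{(k-1)d}$, $|B|\geq\delta$, and $\sum_{j=1}^r\|s_j\|_{\ell^p}\leq1$. Write $P(s):=\int_V\prod_{i=0}^{k-1}\one_B(x+T_is)\,dx$. For $x\in Q$ let $S(x)$ be the set of words $\omega$ with $x+\sum_jT_{\omega_j}s_j\in B$. Then $\int_Q\#S\geq\delta k^r$, so, as in Proposition~\ref{prop:lower}, $S(x)$ contains a line for a set of $x$ of measure at least $\delta/2$. Each $\alpha$ gives at most $k^r$ lines, and each of them lies in $S(x)$ for a set of $x$ of measure $P(\sum_{j\in\alpha}s_j)$. Thus
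\begin{equation}\label{eq:ip}
\sum_{\emptyset\neq\alpha\subseteq\{1,\ldots,r\}}P\Big(\sum_{j\in\alpha}s_j\Big)\geq\frac{\delta}{2k^r}.
\end{equation}

Take the number $\tau$ corresponding to $\eta:=\delta/(4(2k)^r)$. If $A$ omits arbitrarily large side lengths, choose $r$ of them with $\lambda_1+\cdots+\lambda_{j-1}\leq\tau\lambda_j$ for all $j$. Rescaling a cube of side $N\geq\lambda_1+\cdots+\lambda_r$ in which $A$ has density at least $\delta$, we obtain a set $B$ as above that omits the side lengths $\mu_j:=\lambda_j/N$. Put $s_j=\mu_j\theta_j$ in \eqref{eq:ip} and integrate with respect to $d\sigma(\theta_1)\cdots d\sigma(\theta_r)$. If $l=\max\alpha$, then $\sum_{j\in\alpha}s_j=\mu_l(\theta_l+u)$, where $\|u\|_{\ell^p}\leq\tau$ and $u$ does not depend on $\theta_l$. The function $P(\mu_l\,\cdot)$ belongs to $\mathcal{P}_{k-1}$ and vanishes on the support of $\sigma$, so by \eqref{eq:shift} each $\alpha$ contributes at most $\eta$. This gives $2^r\eta\geq\delta/(2k^r)$, contrary to the choice of $\eta$.
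\end{proof}

\end{document}
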